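\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\te{\theta}
\def\s{\sigma}
\def\M{{\mathfrak M}}
\DeclareMathOperator{\Aut}{Aut}

\title[Defining relations for automorphism groups]{A short proof of the
defining relations for automorphism groups of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Umirbaev's presentation of the
automorphism group of a finitely generated free algebra of a homogeneous
Nielsen--Schreier variety, over any field. The degree is refined to a
well-ordering, and affine and nonaffine relations are then handled by a
single argument.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial algebras and free associative algebras of rank two have only tame
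automorphisms \cite{Czer,Jung,Kulk,Makar}. In rank three and characteristic
zero both have wild automorphisms \cite{SU,UAnick}. The relations in the tame
group of the polynomial algebra in this case were found by Umirbaev
\cite{UPoly}, and Lamy \cite{Lamy} later recovered them from an action on a
simply connected complex.

Free Lie algebras are closer to free groups: by a theorem of Cohn \cite{Cohn},
their automorphisms are tame in every finite rank. Lewin \cite{Lewin} proved
the same for all homogeneous {\em Nielsen--Schreier} varieties, that is,
homogeneous varieties in which subalgebras of free algebras are free. The
classical examples are the varieties of all algebras, of commutative algebras,
of anticommutative algebras and of Lie algebras; see \cite{DU} for their
history and for many further examples.

Umirbaev \cite{U} showed that for all these varieties three simple families of
relations between elementary automorphisms define the automorphism group. He
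lowers the largest degree met along a given relation. The affine group, on
which the degree is constant, is treated separately by means of Steinberg's
presentation of $SL_n(F)$, and the inductive step takes ten lemmas and a
concluding case analysis. We know of no other proof of the general theorem.
For free Lie algebras of rank three there is also a description of the group
as an amalgamated product \cite{ANU}.

The proof given here rests on two observations. First, the degree can be
refined to a well-ordering of the algebra, essentially in an arbitrary way.
Then every nontrivial elementary transformation goes strictly up or strictly
down, and the only lowest basis is the standard one. So there are no steps of
constant height to consider, and no separate affine case. Second, it is enough
to compare reductions in which the degree of the added term can be read off
from its monomials. Of two such reductions, one is at most linear in the
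coordinate changed by the other, and a single relation settles this case. The
only outside facts we use are the well-ordering theorem and the Coxeter
presentation of the symmetric group.

The general scheme, here as in \cite{U}, is peak reduction. It goes back to
Whitehead, and McCool \cite{McCool} used it to present the automorphism group
of a free group. Our last step is the argument of Newman's diamond lemma
\cite{Newman}. Breaking ties by a well-ordering is familiar from Nielsen
reduction in free groups \cite[Ch.~I, \S2]{LS}. Lemma \ref{sym} is
\cite[Lemma 1]{U}, while Lemmas \ref{free} and \ref{alt} and Corollary
\ref{tame} are forms of results of Lewin \cite{Lewin} and Shirshov
\cite{Shirshov}; we include proofs of all of them. The three ways of passing
around a peak in Lemma \ref{peak} have counterparts in
\cite[Lemmas 6, 11 and 12]{U}, and its last step has one in \cite[Lemma 8]{U}.

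Section 2 states the relations and derives two consequences of them. Section 3
deals with reductions and introduces the ordering. The theorem is proved in
Section 4.

\section{Defining relations}

Fix a field $F$ and a variety $\M$ of linear algebras over $F$. Let $A\neq 0$
be the free algebra of $\M$ on $X=\{x_1,\ldots,x_n\}$, and write
$\langle Y\rangle$ for the subalgebra generated by $Y$. The variety may be
unital; in that case subalgebras contain $1$, and $1$ counts as a monomial of
degree $0$. We write $\te=(f_1,\ldots,f_n)$ if $\te(x_i)=f_i$ for all $i$, and
we compose by the rule $(\te\phi)(a)=\te(\phi(a))$.

The {\em elementary} automorphisms are
\begin{equation}\label{gen}
\s(i,\a,p)=(x_1,\ldots,x_{i-1},\a x_i+p,x_{i+1},\ldots,x_n),
\end{equation}
where $0\neq\a\in F$ and $p\in\langle X\setminus\{x_i\}\rangle$. For $k\neq s$
the product
\[
(ks)=\s(s,-1,x_k)\,\s(k,1,-x_s)\,\s(s,1,x_k)
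\]
interchanges $x_k$ and $x_s$ and fixes the other generators. Evaluation on $X$
verifies the following relations:
\begin{align}
\s(i,\a,p)\,\s(i,\b,q)&=\s(i,\a\b,\b p+q),\label{r2}\\
\rho^{-1}\s(j,\b,q)\,\rho&=\s(j,\b,\rho^{-1}(q)),\label{r3}\\
(ks)^{-1}\s(i,\a,p)\,(ks)&=\s(i',\a,(ks)(p)).\label{r4}
\end{align}
In (\ref{r3}) we require that $i\neq j$ and $\rho=\s(i,\a,p)$ with
$p\in\langle X\setminus\{x_i,x_j\}\rangle$. In (\ref{r4}) the index $i'$ is
given by $x_{i'}=(ks)(x_i)$.

Let $G$ be the group presented by the symbols (\ref{gen}) and the relations
(\ref{r2})--(\ref{r4}). It acts on $A$ through the natural homomorphism
$\pi:G\to\Aut A$. By (\ref{r2}), the symbols with first index $i$ form a
subgroup $E_i$ of $G$, with identity $\s(i,1,0)$. Every other element of $E_i$
moves $x_i$. Let $W$ be the subgroup of $G$ generated by the elements $(ks)$.

\begin{lm}\label{sym}
The map $\pi$ takes $W$ isomorphically onto the group $S_n$ of permutations
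of $X$.
\end{lm}
\begin{proof}
Put $e=\s(s,-1,0)$, $b=\s(k,1,-x_s)$ and $c=\s(s,1,x_k)$. By (\ref{r2}) we
have $e^2=1$ and $(ks)=c^{-1}(eb)c$. By (\ref{r3}) we have $e^{-1}be=b^{-1}$.
Hence $(ks)^2=1$.

Applying (\ref{r4}) to the three factors of $(ks)$, we see that conjugation by
$(lm)$ turns $(ks)$ into $(k's')$, where the prime denotes the transposition
of $l$ and $m$. In particular $(ks)=(sk)$, and the elements $t_i=(i\ i{+}1)$
generate $W$. They satisfy
\[
t_i^2=1,\qquad t_it_j=t_jt_i\ \ (|i-j|>1),\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},
\]
both sides of the last equation being $(i\ i{+}2)$. These are defining
relations of $S_n$ \cite[\S6.2]{CM}. So $|W|\leq n!$, and $\pi(W)=S_n$.
\end{proof}

\begin{lm}\label{exch}
If $i\neq j$, $0\neq\g\in F$ and $c\in\langle X\setminus\{x_i,x_j\}\rangle$,
then in $G$
\[
\s(i,\a,\g x_j+c)\in E_j\,(ij)\,E_j.
\]
\end{lm}
\begin{proof}
Call this double coset $D$. It contains $\s(i,1,-x_j)$ by the definition of
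$(ij)$. With $\rho=\s(j,-\g,-c)^{-1}\in E_j$, relation (\ref{r3}) gives
\[
\s(i,1,\g x_j+c)=\rho^{-1}\s(i,1,-x_j)\,\rho\in D.
\]
By (\ref{r2}), it remains to multiply on the left by $\delta=\s(i,\a,0)$. Now
$\delta$ normalizes $E_j$ by (\ref{r3}), and $\delta\,(ij)=(ij)\,\s(j,\a,0)$
by (\ref{r4}). Thus $\delta D=D$.
\end{proof}

\section{Reductions of automorphisms}

For the rest of the paper $\M$ is a homogeneous Nielsen--Schreier variety.
Homogeneity, which is automatic over an infinite field, is used only to grade
the free algebras by degree. We write $\overline f$ for the highest
homogeneous component of $f\neq0$, and put $\deg 0=-\infty$. The coordinates
of an automorphism are distinct and have positive degree.

\begin{lm}\label{free}
Let $u_1,\ldots,u_k\in A$ be homogeneous of positive degree, and suppose that
none of them lies in the subalgebra generated by the others. Then they freely
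generate $B=\langle u_1,\ldots,u_k\rangle$.
\end{lm}
\begin{proof}
Let $B_+$ be the sum of the components of positive degree of the graded
algebra $B$. The component of degree $d$ of $B_+^2$ lies in the subalgebra
generated by the $u_l$ of degree less than $d$. So a homogeneous linear
dependence of the $u_i$ modulo $B_+^2$ would express one of them through the
others. Therefore $\dim B_+/B_+^2=k$.

The algebra $B$ has a free generating set $Y$. Subtracting constant terms if
necessary, we may take $Y\subseteq B_+$. Grade $B$ by the degree in $Y$, and
let $I_m$ be the sum of the components of degree at least $m$. Then $I_1=B_+$
and $I_2=B_+^2$, so $|Y|=k$. Let $\phi$ be an endomorphism of $B$ mapping $Y$
onto $\{u_1,\ldots,u_k\}$. It is surjective and preserves each $I_m$, so it is
bijective on each of the finite-dimensional spaces $B/I_m$. Hence
$\ker\phi\subseteq\bigcap_m I_m=0$, and $\phi$ is an automorphism.
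\end{proof}

Given an automorphism $\te=(f_1,\ldots,f_n)$, assign the weight $\deg f_k$ to
$x_k$, and to a monomial the sum of the weights of its letters. For
$0\neq p\in A$ let $w(p)$ be the least $m$ such that $p$ is a linear
combination of monomials of weight at most $m$, and put $w(0)=-\infty$. If
$p\in\langle Y\rangle$ with $Y\subseteq X$, these monomials can be taken in
$Y$, by sending the other generators to zero.

\begin{lm}\label{alt}
For every $\te=(f_1,\ldots,f_n)\in\Aut A$ and every $Y\subseteq X$, at least
one of the following holds:
\begin{itemize}
\item[(a)] there are $x_r\in Y$ and $p\in\langle Y\setminus\{x_r\}\rangle$
such that $w(p)\leq\deg f_r$ and $\deg(f_r-\te(p))<\deg f_r$;
\item[(b)] $w(p)=\deg\te(p)$ for all $p\in\langle Y\rangle$.
\end{itemize}
\end{lm}
\begin{proof}
Consider the elements $\overline{f_k}$ with $x_k\in Y$. If some
$\overline{f_r}$ lies in the subalgebra generated by the others, then
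$\overline{f_r}=p(\overline{f_1},\ldots,\overline{f_n})$, where $p$ is a linear
combination of monomials in $Y\setminus\{x_r\}$ of weight $\deg f_r$. This
gives (a).

Otherwise they are free generators, by Lemma \ref{free}. Write
$0\neq p\in\langle Y\rangle$ as a linear combination of monomials in $Y$ of
weight at most $m=w(p)$. The sum $p_m$ of the terms of weight $m$ is nonzero,
because $m$ is minimal. Then $\deg\te(p)\leq m$, and the component of degree
$m$ of $\te(p)$ is $p_m(\overline{f_1},\ldots,\overline{f_n})\neq0$. This
gives (b).
\end{proof}

Fix a well-ordering $\prec$ of the elements of $A$ of positive degree such that
\begin{itemize}
\item $\deg a<\deg b$ implies $a\prec b$;
\item the first $n$ elements are $x_1,\ldots,x_n$.
\end{itemize}
To obtain one, well-order the elements of each degree separately, beginning
with $X$ in degree one. No compatibility with the operations of $A$ is needed.

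Compare $n$-element sets by listing each in decreasing order and comparing the
lists lexicographically. This is again a well-ordering, and its least member
is $X$. A set becomes smaller when one of its elements is replaced by a
smaller one. The {\em height} of $\te=(f_1,\ldots,f_n)$ is the set
$\{f_1,\ldots,f_n\}$.

\begin{co}\label{tame}
The homomorphism $\pi$ is surjective.
\end{co}
\begin{proof}
Automorphisms of height $X$ lie in $\pi(W)$. By induction on the height, it is
enough to lower the height of any other $\te=(f_1,\ldots,f_n)$ by multiplying
it on the right by an elementary automorphism. Apply Lemma \ref{alt} with
$Y=X$. In case (a), use $\s(r,1,-p)$. In case (b), choose
$x_k\notin\{f_1,\ldots,f_n\}$. Since $w(\te^{-1}(x_k))=1$, the element $x_k$
is a linear combination of $f_1,\ldots,f_n$ (and $1$, in the unital case).
Some $f_i\notin X$ has a nonzero coefficient, since the generators (and $1$)
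are linearly independent. Replacing this $f_i$ by $x_k\prec f_i$ is an
elementary transformation.
\end{proof}

\section{The main result}

\begin{theor}[Umirbaev \cite{U}]\label{main}
Let $A$ be a free algebra of finite rank of a homogeneous Nielsen--Schreier
variety over an arbitrary field. Then $\pi:G\to\Aut A$ is an isomorphism. In
other words, $\Aut A$ is presented by the generators {\rm(\ref{gen})} and the
relations {\rm(\ref{r2})--(\ref{r4})}.
\end{theor}

\noindent{\bf Beginning of the proof.}
By Corollary \ref{tame}, only injectivity remains. Let $\Gamma$ be the graph
whose vertices are the cosets $gW$, $g\in G$, with an edge between $gW$ and
$g\rho W$ whenever $g\in G$ and $1\neq\rho\in E_i$ for some $i$. It is
connected, since the $E_i$ generate $G$. By (\ref{r4}), conjugation by $W$
permutes the subgroups $E_i$. Hence all neighbours of a vertex $gW$ can be
written as $g\rho W$ with one fixed representative $g$.

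The height $\{g(x_1),\ldots,g(x_n)\}$ depends only on the vertex $gW$. Moving
along an edge replaces exactly one element of this set by a different one.
Thus {\em adjacent vertices have different heights}.

\begin{lm}\label{peak}
Any two neighbours of a vertex $v$ that are lower than $v$ are joined by a
path all of whose vertices are lower than $v$.
\end{lm}
\begin{proof}
Let $v=gW$ and $\pi(g)=(f_1,\ldots,f_n)$, and take weights with respect to
$\pi(g)$. Call $\rho=\s(i,\a,p)$ a {\em reduction} if $g\rho(x_i)\prec f_i$,
that is, if $g\rho W$ is lower than $v$. Call it {\em bounded} if
$w(p)\leq\deg f_i$. For reductions $\rho$ and $\tau$, write $\rho\sim\tau$ if
$g\rho W$ and $g\tau W$ are joined by a path of vertices lower than $v$. This
is an equivalence relation, and we must show that any two reductions
\[
\rho=\s(i,\a,p),\qquad \tau=\s(j,\b,q)
\]
are equivalent. Put $f_i'=g\rho(x_i)\prec f_i$ and $f_j'=g\tau(x_j)\prec f_j$.

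\smallskip
{\em Step 1. If $i=j$, then $\rho\sim\tau$.}
Indeed, $\rho^{-1}\tau\in E_i$, so the two vertices are equal or adjacent.

\smallskip
{\em Step 2. If $i\neq j$ and $p\in\langle X\setminus\{x_i,x_j\}\rangle$, then
$\rho\sim\tau$.}
By (\ref{r3}), $\tau\rho=\rho\tau'$ with $\tau'\in E_j$. So $g\tau\rho W$ is
adjacent to both $g\tau W$ and $g\rho W$. It is lower than $v$, because its
height is obtained by replacing $f_i$ and $f_j$ by $f_i'$ and $f_j'$.

\smallskip
{\em Step 3. If $\rho$ and $\tau$ are bounded, then $\rho\sim\tau$.}
By Step 1 and symmetry we may assume that $f_i\prec f_j$. Then
$w(p)\leq\deg f_i\leq\deg f_j$. All generators have positive weight, so the
only monomial of weight at most $\deg f_j$ that contains $x_j$ is $x_j$
itself. Hence
\[
p=\g x_j+c,\qquad \g\in F,\quad c\in\langle X\setminus\{x_i,x_j\}\rangle.
\]
If $\g=0$, Step 2 applies. Otherwise Lemma \ref{exch} gives
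$\rho=\lambda\,(ij)\,\mu$ with $\lambda,\mu\in E_j$. As $\mu$ fixes $x_i$,
\[
g\lambda(x_j)=g\rho(x_i)=f_i'\prec f_i\prec f_j,
\]
so $\lambda$ is a reduction. The vertex $g\lambda W=g\rho\mu^{-1}W$ is equal
or adjacent to $g\rho W$. Therefore $\rho\sim\lambda$, and $\lambda\sim\tau$
by Step 1.

\smallskip
{\em Step 4. Every reduction $\tau=\s(j,\b,q)$ is equivalent to a bounded one.}
Apply Lemma \ref{alt} to $\pi(g)$ and $Y=X\setminus\{x_j\}$. Case (a) provides
a bounded reduction $\s(r,1,-h)$ with $r\neq j$ and
$h\in\langle X\setminus\{x_r,x_j\}\rangle$, and it is equivalent to $\tau$ by
Step 2. In case (b), $\tau$ itself is bounded, since
\[
w(q)=\deg g(q)=\deg(f_j'-\b f_j)\leq\deg f_j.
\]

Steps 3 and 4 prove the lemma.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{main}.}
Let $g\in\ker\pi$. The vertices $W$ and $gW$ both have the least height $X$.
Among the paths joining them, choose one whose greatest height $H$ is as small
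as possible.

Suppose that this path has an edge. Since adjacent vertices have different
heights, $H$ exceeds $X$. So every vertex of height $H$ on the path is an
interior vertex, and both of its neighbours on the path are lower. Bypassing
each of these vertices by Lemma \ref{peak}, we obtain a path from $W$ to $gW$
whose greatest height is less than $H$. This contradicts the choice of $H$.

Hence the path has no edges, and $g\in W$. By Lemma \ref{sym}, $g=1$.
\hfill$\Box$

\end{document}
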